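\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\XS}{\mathsf{X}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\lcm}{lcm}

\title{Periodic points in substitution shifts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of B\'eal, Perrin and Restivo: the shift
generated by an arbitrary morphism, possibly erasing, has finitely many
periodic points, their periods are effectively bounded, and their existence
is decidable. The proof lists the periodic points by means of a finite number
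of commutation tests on words. We also recover the decidability of
periodicity, of recognizability and, under the original assumption on the
language, of irreducibility and minimality.
\end{abstract}

\tableofcontents

\section{Introduction}

Many results on substitution shifts require the absence of periodic points,
and it is natural to ask for a way to test this hypothesis. B\'eal, Perrin and
Restivo \cite[Section~6]{BPR} gave one for all morphisms, including
non-primitive and erasing ones. They proved that aperiodicity is decidable,
that the periodic points are finite in number, and that their periods are
effectively bounded.

We give a short and self-contained proof of this theorem, in a more precise
form (Theorem~\ref{thmMain}). Let $\sigma$ be an endomorphism on $d$ letters
and let $\tau=\sigma^e$ with $e=\lcm(1,\ldots,d)$. For each occurrence of a
letter $c$ in $\tau(c)$, consider the word $v$ lying to its left, or to its
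right. We show that the periodic points are exactly the shifts of the
sequences $\tau(v)^\infty$ such that $\tau(v)$ is nonempty and commutes with
$\tau^2(v)$.

The proof has three steps. For every growing word $t$, the words $\tau^n(t)$
converge to a sequence ending with $\tau(v)\tau^2(v)\tau^3(v)\cdots$, for some
$v$ as above (Lemma~\ref{lemLimit}). Every periodic point contains one of
these tails, or its left-infinite analogue (Proposition~\ref{propCut}).
Finally, such a tail is periodic if and only if its first two blocks commute
(Lemma~\ref{lemCommute}).

The question has a long history in the theory of D0L systems. The eventual
periodicity of one fixed point was shown to be decidable by Pansiot
\cite{Pansiot} and by Harju and Linna \cite{HarjuLinna}; other proofs are in
\cite{Lando,Honkala,HHK}. The existence of unbounded repetitions was shown to
be decidable by Ehrenfeucht and Rozenberg \cite{ER83}. The closest earlier
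work, and the shortest route to the theorem that we know of, is the algorithm
of Klouda and Starosta \cite{KS}, which lists the words of unbounded exponent
in a D0L language (see also \cite{KS2}). It first passes to an injective
simplification, using a lemma of \cite{KO}. It then treats separately the
repetitions with and without growing letters, and it calls the algorithm of
\cite{Lando} to test the periodicity of fixed points. The proof in \cite{BPR}
makes the same separation. It uses a classification of the points without
growing letters, desubstitution, an eigenvector estimate for elementary
morphisms, and an induction on the alphabet.

In the proof below, one argument and one test apply to all periodic points,
with or without growing letters. The alphabet is never changed, no infinite
sequence is desubstituted, and no other decision procedure is called. Since
the test is exact, we do not have to check afterwards that a candidate belongs
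to the shift. The only result used without proof is that two nonempty words
commute if and only if they have the same primitive root.

Several ingredients are borrowed. The cancellation property
(Lemma~\ref{lemCancel}) goes back to \cite{Culik,ER78}. Its use on a
commutation relation is the method of \cite{HarjuLinna,HHK}, and
Honkala~\cite{Honkala} combined cancellation with a large fixed power of the
morphism to obtain a simple periodicity test for one fixed point.
Lemma~\ref{lemCommute} is a test of this kind. The idea of following the first
growing letter is found in \cite{ER83,KS}. Our contribution is the reduction
of the whole theorem to that one test. We do not aim at efficiency: our bound
on the periods is doubly exponential in $d$, whereas \cite{KO} decides the
existence of unbounded repetitions in polynomial time.

Section~\ref{secMorphisms} contains the definitions and the cancellation
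property. Section~\ref{secSeeds} contains the first two steps, and
Section~\ref{secPeriodic} completes the proof. The remaining sections are not
needed for the main theorem. They derive the decidability of the other
properties of the shift considered in \cite{BPR}: being periodic
(Section~\ref{secPeriodicShifts}), full recognizability
(Section~\ref{secRecognizability}), and irreducibility and minimality
(Section~\ref{secMinimal}).

\section{Morphisms}\label{secMorphisms}

Throughout, $A$ is an alphabet with $d\ge1$ letters and
$\sigma\colon A^*\to A^*$ is a morphism, which may send letters to the empty
word $\varepsilon$. We fix $m\ge1$ such that $|\sigma(a)|\le m$ for all
$a\in A$, and we set
\[
e=\lcm(1,2,\ldots,d),\qquad \tau=\sigma^e.
\]
Then $e\ge d$, and every map $f$ from a subset of $A$ into itself satisfies
$f^{2e}=f^e$.

We write $\cL(\sigma)$ for the set of factors of the words $\sigma^n(a)$,
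where $n\ge0$ and $a\in A$. The \emph{substitution shift} $\XS(\sigma)$
consists of the $x\in A^\Z$ whose set of factors $\cL(x)$ is included in
$\cL(\sigma)$. A language is \emph{factorial} if it is closed under taking
factors. A word $w$ is \emph{growing} if the lengths $|\sigma^n(w)|$ are
unbounded.

For $w\ne\varepsilon$, we write $w^\omega=ww\cdots$ and
$w^\infty=\cdots ww\cdot ww\cdots$. The sequences $w^\infty$ are the
\emph{periodic points}, and $\sigma$ is \emph{aperiodic} if $\XS(\sigma)$
contains none of them. The \emph{primitive root} of $w$ is the shortest word
of which $w$ is a power. Two nonempty words commute if and only if their
primitive roots are equal \cite[Section~1.3]{Lothaire}.

\paragraph{Cancellation}
The next two lemmas are classical, and we include their proofs. The first is a
form of the defect theorem \cite[Section~1.2]{Lothaire}.

\begin{lemma}\label{lemDefect}
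Let $B$ be a finite alphabet. If a morphism $\varphi\colon B^*\to A^*$ is not
injective, then $\varphi(B)\subset V^*$ for some $V\subset A^*$ with
$\Card(V)<\Card(B)$.
\end{lemma}
\begin{proof}
We use induction on $\sum_{b\in B}|\varphi(b)|$. If $\varphi(b)=\varepsilon$
for some letter $b$, take $V=\varphi(B\setminus\{b\})$. Otherwise there is a
relation $\varphi(bs)=\varphi(ct)$ with distinct letters $b,c$, and we may
suppose that $\varphi(c)=\varphi(b)z$. Write $\varphi=\psi\circ\alpha$, where
$\alpha$ sends $c$ to $bc$ and fixes the other letters, while $\psi$ sends $c$
to $z$ and agrees with $\varphi$ on the other letters. Since $\alpha(s)$ does
not begin with $c$, the words $b\alpha(s)$ and $bc\alpha(t)$ are distinct.
They have the same image under $\psi$. The induction hypothesis thus applies
to $\psi$, and $\varphi(B)\subset\psi(B)^*\subset V^*$.
\end{proof}

The second comes from \cite{Culik,ER78} (see also \cite{Honkala}).

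\begin{lemma}\label{lemCancel}
If $\sigma^n(u)=\sigma^n(v)$ for some $n\ge0$, then $\tau(u)=\tau(v)$.
\end{lemma}
\begin{proof}
Let $r_k$ be the least cardinality of a set $U\subset A^*$ such that
$\sigma^k(A)\subset U^*$. If $\sigma$ is not injective on $\sigma^k(A^*)$,
it is not injective on $U^*$, and Lemma~\ref{lemDefect}, applied to the words
$\sigma(w)$ with $w\in U$, gives $r_{k+1}<r_k$. Since $r_0\le d$, this cannot
happen for all $k=0,\ldots,d$. The sets $\sigma^k(A^*)$ decrease, so $\sigma$
maps $\tau(A^*)$ injectively into itself. It remains to note that
$\sigma^n(\tau(u))=\sigma^n(\tau(v))$.
\end{proof}

In particular, if $\tau(v)$ is nonempty, so are all the words $\tau^n(v)$.

\paragraph{Stable words}
Call a word $w$ \emph{stable} if $\tau^2(w)=\tau(w)$, and \emph{unstable}
otherwise. The stable words form a submonoid $Z$ of $A^*$. Moreover,
\begin{equation}\label{eqStable}
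w\in Z\iff\sigma(w)\in Z.
\end{equation}
The direct implication is clear. The converse is Lemma~\ref{lemCancel} applied
to the equality $\sigma^{e+1}(\tau(w))=\sigma^{e+1}(w)$.

\section{Seeds}\label{secSeeds}

A \emph{seed} is a word $v$ such that $\tau(v)\ne\varepsilon$ and
\[
\tau(c)=ucv\quad\text{or}\quad\tau(c)=vcu
\]
for some letter $c$ and some word $u$. There are finitely many seeds, and they
can be read on the words $\tau(c)$. For any word $v$ with
$\tau(v)\ne\varepsilon$, we define a right-infinite and a left-infinite
sequence by
\[
\rho(v)=\tau(v)\tau^2(v)\tau^3(v)\cdots,\qquad
\lambda(v)=\cdots\tau^3(v)\tau^2(v)\tau(v).
\]
Reversing all the words $\sigma(a)$ reverses the language, the stable words
and the seeds, and exchanges $\rho$ and $\lambda$. Each statement about
prefixes and $\rho$ therefore has a mirror version about suffixes and
$\lambda$.

We say that words $w_n$ \emph{converge} to a right-infinite sequence $y$ if
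each prefix of $y$ is a prefix of $w_n$ for all large $n$.

\begin{lemma}\label{lemLimit}
If $t$ is unstable, the words $\tau^n(t)$ converge to a sequence $s\rho(v)$,
where $s$ is a prefix of $\tau^2(t)$ and $v$ is a seed. The seed can be taken
in a set of at most $d$ words which does not depend on $t$.
\end{lemma}
\begin{proof}
Since $Z$ is a submonoid, every unstable word contains an unstable letter. By
\eqref{eqStable}, we may thus define a map $f$ on the unstable letters by
letting $f(a)$ be the first unstable letter of $\sigma(a)$. As
$\sigma(Z)\subset Z$, an induction gives $\sigma^n(a)\in Zf^n(a)A^*$.

Let $a$ be the first unstable letter of $t$ and let $c=f^e(a)$. Then
$f^e(c)=c$, so that
\[
\tau(t)=rcr'\quad\text{and}\quad\tau(c)=ucw
\]
with $r,u$ stable. We fix the second factorization once for each such
letter~$c$. For $n\ge1$, we obtain
\[
\tau^{n+1}(t)=\tau(r)\,\tau(u)^{n-1}\,\tau(c)\,
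\tau(w)\cdots\tau^{n-1}(w)\,\tau^n(r').
\]
If $\tau(u)\ne\varepsilon$, then $u$ is a seed and these words converge to
$\tau(r)\tau(u)^\omega=\tau(r)\rho(u)$. If $\tau(u)=\varepsilon$, then
$\tau^2(c)=\tau(c)\tau(w)$, and $\tau(w)\ne\varepsilon$ because $c$ is
unstable. Then $w$ is a seed and the words converge to $\tau(rc)\rho(w)$. In
both cases the seed depends only on $c$.
\end{proof}

It follows that the unstable words are exactly the growing words.

\begin{example}\label{exAab}
Let $\sigma\colon a\mapsto aab,\ b\mapsto b$. Then $e=2$ and
$\tau(a)=aabaabb$. The seeds are $a$, $aab$, $aaba$, $abaabb$, $baabb$, $abb$
and $bb$. The words $\tau^n(a)$ converge to $\tau(a)\rho(abaabb)$. Read from
the right, they converge to $\lambda(bb)=\cdots bbb$.
\end{example}

The next statement carries the information given by Lemma~\ref{lemLimit} from
the ends of the words $\sigma^n(a)$ to their interior.

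\begin{proposition}\label{propCut}
Every infinite factorial language $L\subset\cL(\sigma)$ contains all the
factors of $\rho(v)$, or all the factors of $\lambda(v)$, for some seed $v$.
The seed can be taken in a set of at most $2d$ words which does not depend on
$L$.
\end{proposition}
\begin{proof}
Let $w\in L$ have length at least $2$, and let $n$ be minimal such that $w$ is
a factor of $\sigma^n(a)$ for some letter $a$. Then $n\ge1$. Setting
$\sigma(a)=b_1\cdots b_k$, the word $w$ is a factor of
$\sigma^{n-1}(b_1)\cdots\sigma^{n-1}(b_k)$ and of none of these $k$ blocks.
The blocks thus cut $w$ into at most $m$ pieces, each of which is a prefix or
a suffix of its block. One piece has length at least $|w|/m$, and it belongs
to $L$.

By symmetry, we may therefore suppose that $L$ contains arbitrarily long
prefixes of words $\sigma^j(b)$ with $b\in A$. By the pigeonhole principle, we
may fix the letter $b$ and the residue $i$ of $j$ modulo $e$. Then $L$
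contains arbitrarily long prefixes of words $\tau^n(t)$, with
$t=\sigma^i(b)$. Hence $t$ is unstable, and $n$ tends to infinity with the
length of these prefixes. So $L$ contains every prefix of the limit $s\rho(v)$
given by Lemma~\ref{lemLimit}. That lemma and its mirror version use at most
$2d$ seeds.
\end{proof}

\section{Periodic points}\label{secPeriodic}

We can now prove the main result. It contains the theorem of
\cite[Section~6]{BPR} recalled in the introduction.

\begin{theorem}\label{thmMain}
Let $\sigma\colon A^*\to A^*$ be a morphism. The periodic points of
$\XS(\sigma)$ are the shifts of the sequences $\tau(v)^\infty$, where $v$
ranges over the seeds such that
\begin{equation}\label{eqTest}
\tau(v)\tau^2(v)=\tau^2(v)\tau(v).
\end{equation}
They form at most $2d$ orbits, and their least periods are at most $m^{2e}$.
In particular, the set of periodic points is finite and computable, and it is
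decidable whether $\sigma$ is aperiodic.
\end{theorem}

We need one more lemma, in the spirit of \cite{HarjuLinna,Honkala}.

\begin{lemma}\label{lemCommute}
Let $v$ be a word with $\tau(v)\ne\varepsilon$. The sequence $\rho(v)$ is
eventually periodic if and only if \eqref{eqTest} holds. In this case, the
words $\tau^n(v)$ with $n\ge1$ have the same primitive root, and
$\rho(v)=\tau(v)^\omega$.
\end{lemma}
\begin{proof}
If \eqref{eqTest} holds, the nonempty words $\tau^n(v)$ and $\tau^{n+1}(v)$
commute for every $n\ge1$. They thus all have the same primitive root, and
$\rho(v)=\tau(v)^\omega$.

Conversely, suppose that $\rho(v)$ eventually has period $p$. If $v$ is
stable, \eqref{eqTest} is trivial. Otherwise the words $\tau^n(v)$ converge, by
Lemma~\ref{lemLimit}. For all large $n$, the sequences
$\tau^n(v)\tau^{n+1}(v)\cdots$ then have period $p$ and begin with the same
$p$ letters. They are therefore all equal to one sequence $y$, and
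\[
y=\tau^n(v)\,y=\tau^{n+1}(v)\,y
\]
for large $n$. The words $\tau^n(v\tau(v))$ and $\tau^n(\tau(v)v)$ are thus
prefixes of $y$ of the same length, so they are equal.
Lemma~\ref{lemCancel} gives $\tau(v\tau(v))=\tau(\tau(v)v)$, which is
\eqref{eqTest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $v$ be a seed satisfying \eqref{eqTest}. For some letter $c$, the word
$\tau^{n+1}(c)$ ends with $\tau(v)\cdots\tau^n(v)$ or begins with
$\tau^n(v)\cdots\tau(v)$. By Lemma~\ref{lemCommute}, both products are powers
of the primitive root of $\tau(v)$, with exponent at least $n$. Hence
$\tau(v)^\infty\in\XS(\sigma)$.

Conversely, let $x\in\XS(\sigma)$ be periodic, and apply
Proposition~\ref{propCut} to $\cL(x)$. By symmetry, we may suppose that all
the factors of $\rho(v)$ occur in $x$, for some seed $v$. Then $\rho(v)$ is
periodic. By Lemma~\ref{lemCommute}, \eqref{eqTest} holds and
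$\rho(v)=\tau(v)^\omega$. So the periodic point $x$ contains all the powers of
$\tau(v)$, and it is a shift of $\tau(v)^\infty$.

This argument uses at most $2d$ seeds, and every seed satisfies
$|\tau(v)|\le m^e|v|\le m^{2e}$. Finally, one can list the seeds and test
\eqref{eqTest} for each of them.
\end{proof}

When $\sigma$ is injective, \eqref{eqTest} just says that $v$ commutes with
$\tau(v)$.

\begin{example}
For the Fibonacci morphism $a\mapsto ab,\ b\mapsto a$, we have $\tau(a)=aba$
and $\tau(b)=ab$. The seeds $a$, $ab$, $ba$ have images $aba$, $abaab$,
$ababa$. No seed commutes with its image, so the morphism is aperiodic. In
Example~\ref{exAab}, only the seed $bb$ passes the test, so $b^\infty$ is the
only periodic point.
\end{example}

\begin{example}
Take the erasing morphism $a\mapsto baab,\ b\mapsto\varepsilon$ of \cite{BPR}.
Then $\tau(a)=(baab)^2$ and $\tau(b)=\varepsilon$. Every seed passes the test
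and gives the orbit of $(baab)^\infty$.
\end{example}

The bound $2d$ cannot be lowered by much. For non-erasing morphisms, bounds of
this type on the number of all minimal subshifts are studied in \cite{Henry}.

\begin{example}
On the alphabet $\{0,1,a_1,\ldots,a_{d-2}\}$, let $\sigma$ fix $0$ and $1$ and
send $a_i$ to $01^{2i-1}a_i01^{2i}$. There are $2d-4$ periodic orbits, those
of the points $(01^j)^\infty$ with $1\le j\le 2d-4$.
\end{example}

Lemma~\ref{lemCommute} also contains the theorem of \cite{Pansiot,HarjuLinna}.
Indeed, if $t$ is a growing prefix of $\sigma(t)$ and $\tau(t)=tv$, the fixed
point of $\sigma$ generated by $t$ is $tv\rho(v)$. It is eventually periodic
if and only if \eqref{eqTest} holds.

\section{Periodic shifts}\label{secPeriodicShifts}

The shift $\XS(\sigma)$ is \emph{periodic} if all its points are periodic. To
decide this, we use a standard remark on finite monoids (see
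\cite{CartonThomas,Salo}).

\begin{lemma}\label{lemRegular}
For a regular language $R$, the languages $\{w\mid\sigma^n(w)\in R\}$ form an
eventually periodic sequence. Given $R$ and $w$, one can decide whether
$\sigma^n(w)\in R$ for some $n$, and whether this holds for all large $n$.
\end{lemma}
\begin{proof}
Let $R$ be recognized by a morphism $\varphi$ into a finite monoid $M$. There
are finitely many morphisms from $A^*$ to $M$, and $\varphi\circ\sigma^{n+1}$
can be computed from $\varphi\circ\sigma^n$. The sequence
$(\varphi\circ\sigma^n)$ is therefore effectively eventually periodic.
\end{proof}

The following result is also from \cite[Section~6]{BPR}, where it is obtained
from a study of quasi-fixed points.

\begin{theorem}\label{thmPeriodicShift}
It is decidable whether $\XS(\sigma)$ is periodic.
\end{theorem}
\begin{proof}
By Theorem~\ref{thmMain}, we can compute a common period $q\ge1$ of the
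periodic points of $\XS(\sigma)$. Call \emph{mismatch} a pair of positions at
distance $q$ carrying different letters. Let $R_C$ be the regular language of
the words in which every mismatch involves one of the first $C$ or of the last
$C$ positions. Set $K=m^{3e}$. By Lemma~\ref{lemRegular}, it suffices to show
that $\XS(\sigma)$ is periodic if and only if $\sigma^n(a)\in R_K$ for every
letter $a$ and all large $n$.

If this condition holds, all long enough words of $\cL(\sigma)$ are in $R_K$,
so no point of $\XS(\sigma)$ has a mismatch.

Conversely, suppose that $\XS(\sigma)$ is periodic. Its points have no
mismatch, so by compactness $\cL(\sigma)\subset R_C$ for some $C$. Let
$t=\sigma^i(a)$ with $a\in A$ and $0\le i<e$. We have to show that
$\tau^n(t)\in R_K$ for large $n$. If $t$ is stable, this holds because
$|\tau^n(t)|\le K$. Otherwise, let $y=s\rho(v)$ be the limit given by
Lemma~\ref{lemLimit}, and note that $|s|\le|\tau^2(t)|\le K$. The prefixes of
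$y$ are in $R_C$, so $y$ eventually has period $q$. By
Lemma~\ref{lemCommute}, $\rho(v)$ is periodic, and it thus has period $q$ from
its first letter on.

For large $n$, the word $\tau^n(t)$ agrees with $y$ on $C+q$ letters. A
mismatch of $\tau^n(t)$ involving one of its first $C$ positions is then a
mismatch of $y$, so it involves one of the first $K$ positions. The mirror
argument applies at the other end. Since $\tau^n(t)\in R_C$, we obtain
$\tau^n(t)\in R_K$.
\end{proof}

\section{Recognizability}\label{secRecognizability}

Let $S$ be the shift map. A \emph{centered representation} of $y\in A^\Z$ is a
pair $(x,k)$ with $x\in\XS(\sigma)$ and $0\le k<|\sigma(x_0)|$ such that
$y=S^k(\sigma(x))$. The morphism is \emph{fully recognizable} in $\XS(\sigma)$
if no point has two centered representations. As in \cite{BPR}, we take for
granted the following extension of Moss\'e's theorem, proved in \cite{BPR23}
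and again in \cite{BPRS}.

\begin{theorem}\label{thmMosse}
For every morphism $\sigma\colon A^*\to A^*$, a point which is not periodic
has at most one centered representation.
\end{theorem}

We recover the criterion of \cite[Section~8]{BPR}.

\begin{theorem}\label{thmRecognizable}
The morphism $\sigma$ is fully recognizable in $\XS(\sigma)$ exactly when no
periodic point of $\XS(\sigma)$ contains a growing letter, that is, when every
seed satisfying \eqref{eqTest} is stable. This property is decidable.
\end{theorem}

We use the following observation, here and in the next section. A word
$z\in\cL(\sigma)$ longer than $m^N$ is a factor of $\sigma^N(w')$ for some
$w'\in\cL(\sigma)$. Setting aside the incomplete blocks at its ends, we get
\begin{equation}\label{eqBlocks}
z=s\,\sigma^N(w)\,s'\quad\text{with }w\in\cL(\sigma)
\text{ and }|s|,|s'|\le m^N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmRecognizable}]
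Let $P$ be the finite set of periodic points of $\XS(\sigma)$ and let $F$ be
the regular language of their factors. By Theorem~\ref{thmMain}, each orbit in
$P$ contains a point $\tau(v)^\infty$ fixed by $\tau$. Hence $\sigma$ permutes
these orbits, and $\sigma(F)\subset F$.

We first show that if $x\in\XS(\sigma)$ and $\sigma(x)$ is a periodic point,
then $x\in P$. The languages $F_n=\{w\mid\sigma^n(w)\in F\}$ increase with
$n$, so $F_N=F_{N+1}$ for some $N$ by Lemma~\ref{lemRegular}. By
\eqref{eqBlocks}, each factor of $x$ lies in a factor of $x$ of the form
$\sigma^N(w)$. Then $\sigma^{N+1}(w)$ occurs in $\sigma(x)\in P$, so that
$w\in F_{N+1}=F_N$. Thus $\cL(x)\subset F$, and $x\in P$ because $P$ is
finite.

Now let $w$ be a primitive word with $w^\infty\in P$. By the above, the
centered representations of the shifts of $\sigma(w)^\infty$ are the pairs
$(x,k)$ with $x$ a shift of $w^\infty$ and $0\le k<|\sigma(x_0)|$. There are
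$|\sigma(w)|$ of them, and every shift of $\sigma(w)^\infty$ has at least one.
They are therefore all unique if and only if $\sigma(w)$ is primitive. By
Theorem~\ref{thmMosse}, $\sigma$ is fully recognizable if and only if
$\sigma(w)$ is primitive for every such $w$.

If this holds, all the words $\sigma^n(w)$ are primitive. They have length at
most $m^{2e}$ by Theorem~\ref{thmMain}, so $w$ is not growing. If some
$\sigma(w)$ is not primitive, then $\tau(w)$ is not primitive either, and it is
the $k$-th power of a conjugate of $w$ for some $k\ge2$. Then
$|\tau^n(w)|=k^n|w|$, and $w$ is growing. The formulation with seeds follows
from Theorem~\ref{thmMain}, since $\tau(v)$ is growing exactly when $v$ is
unstable.
\end{proof}

\section{Irreducible and minimal shifts}\label{secMinimal}

In this section we assume, as in \cite[Sections~9 and~10]{BPR}, that every
word of $\cL(\sigma)$ occurs in a point of $\XS(\sigma)$. The shift is then
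nonempty. It is \emph{irreducible} if any $u,v\in\cL(\sigma)$ can be joined in
a word $uwv\in\cL(\sigma)$, and \emph{minimal} if $\cL(x)=\cL(\sigma)$ for all
its points~$x$. The first criterion below is a variant of that of \cite{BPR}.
The second rests on the bounded gap condition of Damanik and Lenz~\cite{DL}.

\begin{theorem}\label{thmMinimal}
Under this assumption, the following statements hold.
\begin{enumerate}
\item[\rm(i)] $\XS(\sigma)$ is irreducible if and only if some word
$\sigma^n(a)$, with $a\in A$, contains every letter at least twice.
\item[\rm(ii)] $\XS(\sigma)$ is minimal if and only if $\rho(v)$ contains
every letter, for every seed~$v$.
\end{enumerate}
Both properties are decidable.
\end{theorem}
\begin{proof}
(i) The condition is clearly necessary. If it holds, then $n\ge1$, so every
letter occurs in the image of a letter. Hence $\sigma^j(a)$ contains every
letter for all $j\ge n$. Any $u,v\in\cL(\sigma)$ thus occur in $\sigma^j(a)$
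for large $j$, and $\sigma^{j+n}(a)$ contains two disjoint copies of
$\sigma^j(a)$.

(ii) Suppose that a letter $b$ is missing from $\rho(v)$. The words
$\tau(v)\cdots\tau^n(v)$ or the words $\tau^n(v)\cdots\tau(v)$ belong to
$\cL(\sigma)$ and avoid $b$. By compactness, some point of $\XS(\sigma)$
avoids $b$, and the shift is not minimal.

Conversely, suppose that the condition holds, and let $b\in A$. Since
$\rho(v)$ and $\lambda(v)$ contain the same letters,
Proposition~\ref{propCut} shows that only finitely many words of
$\cL(\sigma)$ avoid $b$. By \eqref{eqBlocks}, for every $N$, each point of
$\XS(\sigma)$ contains words $\sigma^N(w)$ with $w\in\cL(\sigma)$ arbitrarily
long. It therefore contains $\sigma^N(b)$, and the shift is minimal.

Both conditions can be tested with Lemma~\ref{lemRegular}, applied to $\sigma$
for (i) and to $\tau$ for (ii).
\end{proof}

\begin{thebibliography}{99}

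\bibitem{BPR23}
M.-P. B\'eal, D. Perrin, and A. Restivo.
Recognizability of morphisms.
\emph{Ergodic Theory Dynam. Systems}, 43(11):3578--3602, 2023.

\bibitem{BPR}
M.-P. B\'eal, D. Perrin, and A. Restivo.
Decidable problems in substitution shifts.
arXiv:2112.14499.

\bibitem{BPRS}
M.-P. B\'eal, D. Perrin, A. Restivo, and W. Steiner.
Recognizability in $S$-adic shifts.
arXiv:2302.06258.

\bibitem{CartonThomas}
O. Carton and W. Thomas.
The monadic theory of morphic infinite words and generalizations.
\emph{Inform. and Comput.}, 176(1):51--65, 2002.

\bibitem{Culik}
K. Culik II.
The decidability of $\upsilon$-local catenativity and of other properties of
D0L systems.
\emph{Inform. Process. Lett.}, 7(1):33--35, 1978.

\bibitem{DL}
D. Damanik and D. Lenz.
Substitution dynamical systems: characterization of linear repetitivity and
applications.
\emph{J. Math. Anal. Appl.}, 321(2):766--780, 2006.

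\bibitem{ER78}
A. Ehrenfeucht and G. Rozenberg.
Simplifications of homomorphisms.
\emph{Inform. and Control}, 38(3):298--309, 1978.

\bibitem{ER83}
A. Ehrenfeucht and G. Rozenberg.
Repetition of subwords in D0L languages.
\emph{Inform. and Control}, 59:13--35, 1983.

\bibitem{HHK}
V. Halava, T. Harju, and T. K\"arki.
A new proof for the decidability of D0L ultimate periodicity.
In \emph{WORDS 2011}, EPTCS 63, pages 147--151, 2011.

\bibitem{HarjuLinna}
T. Harju and M. Linna.
On the periodicity of morphisms on free monoids.
\emph{RAIRO Inform. Th\'eor. Appl.}, 20(1):47--54, 1986.

\bibitem{Henry}
R. Henry.
On the minimal components of substitution subshifts.
arXiv:2501.19326.

\bibitem{Honkala}
J. Honkala.
Cancellation and periodicity properties of iterated morphisms.
\emph{Theoret. Comput. Sci.}, 391:61--64, 2008.

\bibitem{KS}
K. Klouda and \v{S}. Starosta.
An algorithm for enumerating all infinite repetitions in a D0L-system.
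\emph{J. Discrete Algorithms}, 33:130--138, 2015. arXiv:1307.6408.

\bibitem{KS2}
K. Klouda and \v{S}. Starosta.
The number of primitive words of unbounded exponent in the language of an
HD0L-system is finite.
arXiv:2108.11279.

\bibitem{KO}
Y. Kobayashi and F. Otto.
Repetitiveness of languages generated by morphisms.
\emph{Theoret. Comput. Sci.}, 240:337--378, 2000.

\bibitem{Lando}
B. Lando.
Periodicity and ultimate periodicity of D0L systems.
\emph{Theoret. Comput. Sci.}, 82:19--33, 1991.

\bibitem{Lothaire}
M. Lothaire.
\emph{Combinatorics on Words}.
Cambridge University Press, second edition, 1997.

\bibitem{Pansiot}
J.-J. Pansiot.
Decidability of periodicity for infinite words.
\emph{RAIRO Inform. Th\'eor. Appl.}, 20(1):43--46, 1986.

\bibitem{Salo}
V. Salo.
Decidability and universality of quasiminimal subshifts.
\emph{J. Comput. System Sci.}, 89:288--314, 2017.

\end{thebibliography}

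\end{document}
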